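\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{An angle criterion for Koszul algebras and the interior of the Koszul locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"oberg and L\"ofwall (2002) proved that a very general commutative quadratic algebra with $n$ generators and an $r$-dimensional component of degree two is Koszul when $r\le n^2/4$. Koszulness is not an open condition, so it is a separate problem whether the Koszul algebras fill an open set. We prove that over $\C$ they fill a nonempty open set of the classical topology for every $r\le (n-2)^2/4$, and that the same holds for quotients of exterior algebras. The constant $1/4$ is optimal. We also give a criterion in degree three: a quadratic algebra with relation space $R\subseteq V\otimes V$ is Koszul if every nonzero angle between $R\otimes V$ and $V\otimes R$ is at least $\pi/3$. The constant $\pi/3$ is optimal as well.
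\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $n\ge2$. For a subspace $R\subseteq V\otimes V$, let $A(R)\coloneqq T(V)/(R)$ be the \textbf{quadratic algebra} with relations $R$. We regard $\Sym^2V$ and $\bigwedge^2V$ as subspaces of $V\otimes V$. The commutative quadratic algebras $B$ with $\dim B_1=n$ and $\dim B_2=r$ are
\[
B(W)\coloneqq \Sym(V^*)/(W^\circ),\qquad W\in\Gr(r,\Sym^2V),
\]
where $W^\circ$ is the annihilator of $W$. The \textbf{Koszul locus} is
\[
\Kos(n,r)\coloneqq\{W\in\Gr(r,\Sym^2V)\mid B(W)\text{ is Koszul}\}.
\]
Koszul algebras are recalled in \S\ref{subsec:koszul}. Two results describe the size of this set.

\begin{theorem}[\cite{FL02}]\label{thm:FL}
A very general point of $\Gr(r,\Sym^2V)$ lies in $\Kos(n,r)$ if and only if $r\le n^2/4$ or $r\ge\binom n2$.
\end{theorem}

\begin{theorem}[\cite{Co00}]\label{thm:Conca}
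If $r<n$, then $\Kos(n,r)$ contains a nonempty Zariski open set.
\end{theorem}

The range $r\ge\binom n2$ is that of complete intersections, which also form a Zariski open set. For $n\le r\le n^2/4$, Theorem \ref{thm:FL} only confines the non-Koszul algebras to a countable union of proper subvarieties, and such a union can be dense. Infinitely many conditions do occur: Roos \cite{Ro93} found a one-parameter family with $(n,r)=(6,8)$ in which the first nonlinear syzygy of the ground field appears arbitrarily late. See also \cite[Chapter 6]{PP05}.

The problem we address is whether $\Kos(n,r)$ has an interior point in this range. We know of no earlier result of this kind. Semicontinuity treats one degree at a time, whereas an interior point requires an estimate that is uniform in the degree. We obtain such estimates from a Hermitian inner product on $V$, fixed throughout, and the induced inner products on tensor powers.

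\subsection{The interior of the Koszul locus}

Our first main result solves the problem outside a window of fewer than $n$ values of $r$.

\begin{theorem}\label{thm:interior}
Let $0\le r\le (n-2)^2/4$. Each of $\Sym^2V$ and $\bigwedge^2V$ contains an $r$-dimensional subspace $W$ with the following property. For every $R$ in a neighborhood of $W$ in the classical topology of $\Gr(r,V\otimes V)$, the algebra $A(R)$ is Koszul with Hilbert series $(1-nt+rt^2)^{-1}$.
\end{theorem}

Quadratic duality gives the next statement.

\begin{corollary}\label{cor:interior}
If $r\le(n-2)^2/4$, then $\Kos(n,r)$ has nonempty interior in the classical topology. The same holds for quadratic quotients of the exterior algebra $\bigwedge V^*$.
\end{corollary}

By Theorem \ref{thm:FL}, the interior of $\Kos(n,r)$ is empty for $n^2/4<r<\binom n2$. So the bound is asymptotically sharp. The result falls short of a complete solution in two respects. We do not decide the values $(n-2)^2/4<r\le n^2/4$, and we do not prove that $\Kos(n,r)$ contains a Zariski open set.

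\subsection{The angle criterion}

For subspaces $X,X'$ of a finite-dimensional Hilbert space, with orthogonal projections $P_X,P_{X'}$, put
\[
\cos(X,X')\coloneqq\|P_XP_{X'}-P_{X\cap X'}\|.
\]
This is the cosine of the smallest nonzero angle between them, or $0$ if there is no such angle.

\begin{definition}
The \textbf{overlap} of $R\subseteq V\otimes V$ is $c(R)\coloneqq\cos(R\otimes V,\,V\otimes R)$.
\end{definition}

Our second main result holds for algebras of any global dimension.

\begin{theorem}\label{thm:angle}
\begin{enumerate}[(1)]
\item If $c(R)\le1/2$, then $A(R)$ is Koszul.
\item For every $\delta>0$ there are $V$ and $R$ such that $c(R)<1/2+\delta$ and $A(R)$ is not Koszul.
\end{enumerate}
\end{theorem}

For commutative algebras, the hypothesis concerns a single multiplication map.

\begin{corollary}\label{cor:commutative}
Let $I\subseteq\Sym^2V$, and let $\mu\colon I\otimes V\to\Sym^3V$ be the restriction of the orthogonal projection $V^{\otimes3}\to\Sym^3V$. If every nonzero singular value of $\mu$ is at least $1/\sqrt3$, then $\Sym(V)/(I)$ is Koszul. The same holds with exterior powers in place of symmetric powers.
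\end{corollary}

\begin{example}
If $I$ is spanned by monomials in an orthonormal basis, then $\mu\mu^*$ is diagonal with entries in $\{0,\frac13,\frac23,1\}$. We recover, over $\C$, Fr\"oberg's theorem that quadratic monomial algebras are Koszul. The entry $\frac13$ usually occurs, so these algebras lie on the boundary of the criterion. This is why Theorem \ref{thm:interior} needs a further argument.
\end{example}

\begin{example}
Let $V=U\otimes\C^3$, let $w=\sum_{i=1}^3e_i\otimes e_i$, and let $W=\Sym^2U\otimes w\subseteq\Sym^2V$. Then $\|P_{V\otimes W}P_{W\otimes V}\|\le1/3$. Hence $A(R)$ is Koszul whenever $\|P_R-P_W\|\le1/12$. Here $r$ is about $n^2/18$, and the radius is independent of $n$.
\end{example}

The use of angles to pass from local to global statements goes back to Dymara and Januszkiewicz \cite{DJ02} and Kassabov \cite{Ka11}, in work on property (T). Lemma \ref{lem:chain} is a case of Kassabov's estimates. Theorem \ref{thm:angle}(1) can also be derived by combining the decomposition theorem of Grinbaum-Reizes and Oppenheim \cite{GO22} with Backelin's distributivity criterion \cite[Chapter 2]{PP05}; we give a short direct proof. Proposition \ref{prop:certificate} is modeled on the Jones--Wenzl recursion \cite{We87}. Lemma \ref{lem:extend} is a subspace version of the fact that an entangled state does not have arbitrarily long symmetric extensions \cite{DPS04}.

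\section{Preliminaries}

\subsection{Koszul algebras}\label{subsec:koszul}

We refer to \cite{PP05} for the facts in this subsection. Write $A=A(R)$. Inside $V^{\otimes d}$, for $1\le i\le d-1$, set
\[
X_i\coloneqq V^{\otimes(i-1)}\otimes R\otimes V^{\otimes(d-i-1)},\qquad Y_i\coloneqq X_i^\perp,\qquad P_i\coloneqq P_{X_i}.
\]
The projections $P_i$ and $P_j$ commute when $|i-j|\ge2$. We identify $A_d$ with
\[
H_d\coloneqq Y_1\cap\dots\cap Y_{d-1}\subseteq V^{\otimes d}.
\]
An empty intersection is the whole space.

The degree $d$ part of the \textbf{Koszul complex} is $0\to K_d\to\dots\to K_0\to0$, where
\[
K_k\coloneqq (X_1\cap\dots\cap X_{k-1})\cap(Y_{k+1}\cap\dots\cap Y_{d-1}).
\]
The differential $K_k\to K_{k-1}$ is the orthogonal projection onto $Y_k\cap\dots\cap Y_{d-1}$. The algebra $A$ is \textbf{Koszul} if this complex is exact for all $d\ge1$. It is Koszul if and only if its quadratic dual $T(V^*)/(R^\circ)$ is. For $W\subseteq\Sym^2V$, the dual of $A(W)$ is $B(W)$. For $W\subseteq\bigwedge^2V$, it is the analogous quotient of $\bigwedge V^*$.

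The sequence
\begin{equation}\label{eq:resolution}
A\otimes R\longrightarrow A\otimes V\longrightarrow A\longrightarrow\C\longrightarrow0
\end{equation}
is always exact. If its first map is injective, then $A$ is Koszul with Hilbert series $(1-nt+rt^2)^{-1}$, where $r=\dim R$.

\subsection{Angles}

The nonzero angles between two subspaces, other than right angles, are the same as those between their orthogonal complements. In particular,
\begin{equation}\label{eq:complement}
\cos(X,X')=\cos(X^\perp,X'^\perp).
\end{equation}

\begin{lemma}\label{lem:two}
For $\xi\in X$ we have $\|(1-P_X)P_{X'}\xi\|\le\cos(X,X')\,\|(1-P_{X'})\xi\|$.
\end{lemma}

\begin{proof}
The vector $\zeta=\xi-P_{X'}\xi$ lies in $X'^\perp$ and is orthogonal to $X^\perp\cap X'^\perp$. Moreover $(1-P_X)P_{X'}\xi=-(1-P_X)\zeta$. Now apply \eqref{eq:complement}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $X_1,\dots,X_k$ be subspaces whose projections $P_i$ commute for $|i-j|\ge2$, and suppose that $\cos(X_i,X_{i+1})\le1/2$ for all $i$. Put $Z_j\coloneqq X_1\cap\dots\cap X_j$ and $c_j\coloneqq\cos(Z_{j-1},X_j)$. Then
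\[
c_k^2\le\frac{k-1}{2k}<\frac12 .
\]
\end{lemma}

\begin{proof}
We use induction on $k$, starting from $c_1=0$. Let $k\ge2$, and assume that $c\coloneqq c_k>0$. Note that $c<1$. Choose unit singular vectors $\xi\in Z_{k-1}$ and $\eta\in X_k$ with
\[
P_k\xi=c\eta,\qquad P_{Z_{k-1}}\eta=c\xi .
\]
Since $P_k$ commutes with $P_1,\dots,P_{k-2}$, we have $\eta\in Z_{k-2}$. So $\eta'\coloneqq\eta-c\xi$ lies in $Z_{k-2}$, is orthogonal to $Z_{k-1}$, and has $\|\eta'\|^2=1-c^2$. Therefore
\[
\|(1-P_{k-1})\eta\|^2=\|(1-P_{k-1})\eta'\|^2\ge(1-c_{k-1}^2)(1-c^2).
\]
On the other hand, Lemma \ref{lem:two} for $X_{k-1}$ and $X_k$ gives
\[
c^2\|(1-P_{k-1})\eta\|^2\le\tfrac14(1-c^2).
\]
Hence $4c^2(1-c_{k-1}^2)\le1$. By induction $1-c_{k-1}^2\ge k/(2k-2)$, and the bound follows.
\end{proof}

\section{The angle criterion}

\subsection{Proof of Theorem \ref{thm:angle}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:angle}(1)}]
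Fix $d\ge1$. The Koszul complex is exact at $K_d$ and at $K_0$. For $1\le k\le d-1$, its homology at $K_k$ is the space of vectors $\xi\in K_k$ that are killed both by the differential and by the adjoint of the differential. Let $\xi$ be such a vector.

The adjoint $K_k\to K_{k+1}$ is the projection onto $X_1\cap\dots\cap X_k$. Thus $\xi$ lies in $X_1\cap\dots\cap X_{k-1}$ and is orthogonal to $X_1\cap\dots\cap X_k$. If $\xi\ne0$, then Lemma \ref{lem:chain} gives
\[
\|P_k\xi\|^2<\tfrac12\|\xi\|^2 .
\]
Likewise, $\xi$ lies in $Y_{d-1}\cap\dots\cap Y_{k+1}$ and is orthogonal to $Y_{d-1}\cap\dots\cap Y_k$. By \eqref{eq:complement}, Lemma \ref{lem:chain} applies to the sequence $Y_{d-1},\dots,Y_k$ and gives
\[
\|(1-P_k)\xi\|^2<\tfrac12\|\xi\|^2 .
\]
Adding the two inequalities yields a contradiction. So $\xi=0$.
\end{proof}

For the second part we use the relations of the preprojective algebra of type $A_m$, whose failure to be Koszul is well known \cite{BBK02}.

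\begin{proof}[\textbf{Proof of Theorem \ref{thm:angle}(2)}]
Let $m\ge3$, and let $C$ be the adjacency matrix of the path on $1,\dots,m$. Put $\theta=\pi/(m+1)$, $\lambda=2\cos\theta$ and $\omega_i=\sin i\theta>0$, so that $C\omega=\lambda\omega$. Let $V$ have the orthonormal basis $\{e_{ij}\mid |i-j|=1\}$. Let $R$ be spanned by the orthonormal vectors
\[
\rho_i\coloneqq\sum_{j:\,|i-j|=1}\sqrt{\frac{\omega_j}{\lambda\omega_i}}\;e_{ij}\otimes e_{ji}\qquad(1\le i\le m).
\]
The only nonzero inner products between the product bases of $R\otimes V$ and $V\otimes R$ are
\[
\langle\rho_i\otimes e_{ij},\,e_{ij}\otimes\rho_j\rangle=1/\lambda<1 .
\]
So $(R\otimes V)\cap(V\otimes R)=0$ and $c(R)=1/\lambda$. This tends to $1/2$ as $m\to\infty$.

Suppose that $A(R)$ is Koszul. The span of the words that form a walk of length $d$ from $i$ to $j$ is stable under every $P_k$. It therefore cuts out a direct summand of the Koszul complex. Let $M_d(i,j)$ be the dimension of its intersection with $H_d$. Since $K_3=0$, exactness gives
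\[
M_0=1,\qquad M_1=C,\qquad M_d=CM_{d-1}-M_{d-2}.
\]
Hence $M_d\,\omega=\frac{\sin(d+1)\theta}{\sin\theta}\,\omega$, and in particular $M_{m+1}\omega=-\omega$. This is impossible for a matrix with nonnegative entries.
\end{proof}

\subsection{Proof of Corollary \ref{cor:commutative}}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:commutative}}]
Let $W$ be the orthogonal complement of $I$ in $\Sym^2V$. The algebra is $A(W^\perp)$, with the complement now taken in $V\otimes V$. By \eqref{eq:complement} it suffices to show that $c(W)\le1/2$.

Let $P\coloneqq P_{W\otimes V}$. Let $\tau$ exchange the first and third factors of $V^{\otimes3}$, and let $\sigma$ be the symmetrizer. Since $P_{V\otimes W}=\tau P\tau$, the cosines of the angles between $W\otimes V$ and $V\otimes W$ are the absolute values of the eigenvalues of $S\coloneqq P\tau P$ on $W\otimes V$. The vectors of $W\otimes V$ are symmetric in their first two factors, so on this space
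\[
P\sigma P=\tfrac13(1+2S).
\]
In particular $S\ge-1/2$. Thus $c(W)\le1/2$ if and only if $P\sigma P$ has no eigenvalue in $(2/3,1)$.

The operators $P\sigma P$ and $\sigma P\sigma$ have the same nonzero eigenvalues, and $\sigma P\sigma=1-\mu\mu^*$ on $\Sym^3V$. So the condition says that $\mu\mu^*$ has no eigenvalue in $(0,1/3)$, which is the hypothesis.

For exterior powers, replace $\tau$ by $-\tau$ and $\sigma$ by the antisymmetrizer.
\end{proof}

\section{The interior of the Koszul locus}

\subsection{An open certificate}

Fix $R$ and an integer $L\ge2$. In $V^{\otimes d}$, let $Q_i$ be the orthogonal projection onto
\[
X_i\cap\bigcap_{\max(1,\,i-L)\le j\le i-2}Y_j .
\]
Up to identity factors, $Q_i=P_{H_l}\otimes P_R$ with $l=\min(L,i-1)$. Define an operator $T_d=T_d(R)$ on the orthogonal sum of $d-1$ copies of $V^{\otimes d}$ by
\[
(T_d\eta)_1\coloneqq0,\qquad (T_d\eta)_{i+1}\coloneqq2\,Q_{i+1}Q_i\eta_i .
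\]

\begin{definition}
We call $R$ \textbf{$L$-certified} if there is $\gamma<1$ such that
\[
\re\langle T_d\eta,\eta\rangle\ge-\gamma\|\eta\|^2\qquad\text{for all $d\ge2$ and all $\eta$.}
\]
\end{definition}

\begin{proposition}\label{prop:certificate}
If $R$ is $L$-certified, then the first map in \eqref{eq:resolution} is injective.
\end{proposition}

\begin{proof}
Work in degree $d=k+1$. Let $\Pi_j$ be the projection onto $Y_1\cap\dots\cap Y_j$, with $\Pi_0=\Pi_{-1}=1$. Put
\[
N_j\coloneqq X_j\cap\im\Pi_{j-2}=\Pi_{j-2}X_j\subseteq\im Q_j .
\]
The map in question is the restriction of $\Pi_{k-1}$ to $N_k=H_{k-1}\otimes R$. We will use that the orthogonal complement of $\im\Pi_j$ in $\im\Pi_{j-1}$ is
\begin{equation}\label{eq:step}
\Pi_{j-1}X_j=\Pi_{j-1}N_j .
\end{equation}

Let $\eta_k\in N_k$ satisfy $\Pi_{k-1}\eta_k=0$. We construct $\eta_j\in N_j$ for $j=k-1,\dots,1$ such that the vectors $\zeta_j\coloneqq\Pi_{j-1}\eta_j$ satisfy
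\begin{equation}\label{eq:telescope}
\eta_{j+1}=\zeta_{j+1}-\zeta_j .
\end{equation}
Suppose that $\eta_{j+1}$ is given. It lies in $\im\Pi_{j-1}$, so $\Pi_j\eta_{j+1}-\eta_{j+1}$ belongs to the space \eqref{eq:step}. This provides $\eta_j$.

The two terms on the right of \eqref{eq:telescope} are orthogonal. Also $\eta_1=\zeta_1$ and $\zeta_k=0$. So $\eta=(\eta_1,\dots,\eta_k)$ satisfies
\[
\|\eta\|^2=2\sum_{j=1}^{k-1}\|\zeta_j\|^2 .
\]
Since $\eta_j\in X_j$ and $\zeta_{j+1}\in Y_j$, equation \eqref{eq:telescope} also gives $\langle\eta_j,\eta_{j+1}\rangle=-\|\zeta_j\|^2$. Therefore
\[
\langle T_d\eta,\eta\rangle=2\sum_{j=1}^{k-1}\langle\eta_j,\eta_{j+1}\rangle=-\|\eta\|^2 .
\]
As $\gamma<1$, this forces $\eta=0$. In particular $\eta_k=0$.
\end{proof}

\begin{proposition}\label{prop:open}
The $L$-certified subspaces form an open subset of $\Gr(r,V\otimes V)$.
\end{proposition}

\begin{proof}
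Let $W$ be $L$-certified. The space $H_l(R)$ is the orthogonal complement of the image of the map
\[
H_{l-2}(R)\otimes R\longrightarrow H_{l-1}(R)\otimes V .
\]
This map is injective for $R=W$ by Proposition \ref{prop:certificate}. By induction on $l\le L$, it stays injective for $R$ near $W$, and $P_{H_l(R)}$ depends continuously on $R$ there. Hence
\[
\sup_{i,d}\|Q_i(R)-Q_i(W)\|\longrightarrow0\qquad\text{as }R\to W,
\]
because only the finitely many operators $P_{H_l}\otimes P_R$ with $l\le L$ are involved. Finally $\|T_d(R)-T_d(W)\|\le4\max_i\|Q_i(R)-Q_i(W)\|$ for every $d$.
\end{proof}

\subsection{Subspaces without decomposable tensors}

Write $V=E\oplus F$ as an orthogonal sum, with $a=\dim E=\lfloor n/2\rfloor$ and $b=\dim F=\lceil n/2\rceil$. The Segre variety in $\mathbb P(E\otimes F)$ has codimension $(a-1)(b-1)=\lfloor(n-2)^2/4\rfloor$. So for $r\le(n-2)^2/4$ we may fix an $r$-dimensional subspace
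\[
W_0\subseteq E\otimes F
\]
that contains no nonzero tensor $e\otimes f$.

We say that a tensor \textbf{lies in $W_0$ on} a pair of its factors, one a copy of $E$ and one a copy of $F$, if its contraction on these two factors with every element of $W_0^\circ$ is zero.

\begin{lemma}\label{lem:extend}
There is $k_0\ge1$ such that, for $k\ge k_0$, no nonzero tensor in $E^{\otimes k}\otimes F$ lies in $W_0$ on all $k$ pairs formed by a factor $E$ and the factor $F$. The same holds with $E$ and $F$ exchanged.
\end{lemma}

\begin{proof}
Put $E'=\End E$ and $F'=\End F$. Let $W'\subseteq E'\otimes F'=\End(E\otimes F)$ consist of the operators with image in $W_0$. Then $W'$ contains no nonzero $x\otimes y$, since the image of such an operator contains a nonzero decomposable tensor.

Consider the finitely generated graded module
\[
M\coloneqq\bigl(\Sym(E'^*)\otimes F'^*\bigr)\big/\bigl(\Sym(E'^*)\cdot W'^\circ\bigr).
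\]
Its fiber at $x\in E'$ is dual to $\{y\in F'\mid x\otimes y\in W'\}$, which is zero for $x\ne0$. By the Nullstellensatz, $M_k=0$ for all large $k$. The dual of $M_k$ consists of the tensors in $\Sym^kE'\otimes F'$ that lie in $W'$ on each of the $k$ pairs.

Now let $Z\subseteq E^{\otimes k}\otimes F$ be the space of tensors in the statement. It is stable under permutations of the factors $E$. So the projection $P_Z\in E'^{\otimes k}\otimes F'$ is symmetric in the factors $E'$, and it lies in $W'$ on each pair. Thus $P_Z\in M_k^*=0$ for large $k$. The second assertion follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:interior}}

Fix a sign $\eps=\pm1$, and write $w\mapsto\bar w$ for the flip of $V\otimes V$. Set
\[
W\coloneqq\{w+\eps\bar w\mid w\in W_0\},\qquad L\coloneqq2k_0 .
\]
Then $W$ is an $r$-dimensional subspace of $\Sym^2V$ or of $\bigwedge^2V$, according to the sign. We take $R=W$ from now on, and we will show that $W$ is $L$-certified.

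We first describe the projections $P_j$ on $V^{\otimes(L+2)}$. Consider the space
\[
\mathcal H\coloneqq E\otimes F\otimes V^{\otimes L}.
\]
We call its first two factors the \textbf{slots} and the others the \textbf{letters}. For $1\le j\le L+1$, define an isometry $\iota_j\colon\mathcal H\to V^{\otimes(L+2)}$ by
\[
\iota_j(e\otimes f\otimes v_1\otimes\dots\otimes v_L)\coloneqq v_1\otimes\dots\otimes v_{j-1}\otimes\frac{e\otimes f+\eps f\otimes e}{\sqrt2}\otimes v_j\otimes\dots\otimes v_L .
\]
Let $p$ be the projection of $\mathcal H$ onto $W_0\otimes V^{\otimes L}$. Let $s_j$ be the unitary involution of $\mathcal H$ that exchanges $v_j$ with $e$ if $v_j\in E$, and with $f$ if $v_j\in F$. Then
\begin{equation}\label{eq:hop}
P_j=\iota_j\,p\,\iota_j^*,\qquad \iota_{j+1}^*\iota_j=\frac\eps2\,s_j .
\end{equation}
For the second formula, let $v_j\in E$. The map $\iota_{j+1}^*$ kills the term $f\otimes e\otimes v_j$. The term $e\otimes f\otimes v_j$ contributes the slots $v_j\otimes f$ and the letter $e$, with coefficient $\eps/2$. The case $v_j\in F$ is the same with the two terms exchanged.

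It follows from \eqref{eq:hop} that $\|P_{j+1}P_j\|\le1/2$. The next lemma shows that equality cannot persist along a long chain.

\begin{lemma}\label{lem:strict}
Let $\eta_j\in X_j\subseteq V^{\otimes(L+2)}$, for $1\le j\le L+1$, be vectors of equal norm such that $\eta_{j+1}=2P_{j+1}\eta_j$ for all $j$. If $\eta_{L+1}\in Y_1\cap\dots\cap Y_{L-1}$, then all the $\eta_j$ are zero. The same holds after tensoring all spaces with a fixed finite-dimensional Hilbert space.
\end{lemma}

\begin{proof}
The extra tensor factor plays no role in the argument, so we omit it. Write $\eta_{j+1}=\eps^j\iota_{j+1}\alpha_j$ with $\alpha_j\in\im p$, for $0\le j\le L$. By \eqref{eq:hop} we have $\alpha_j=p\,s_j\alpha_{j-1}$. The norms are equal, so $\alpha_j=s_j\alpha_{j-1}$. Thus $\beta\coloneqq\alpha_L$ satisfies
\[
s_{j+1}s_{j+2}\cdots s_L\,\beta\in\im p\qquad(0\le j\le L).
\]

For a word $u\in\{E,F\}^L$, let $\beta_u$ be the component of $\beta$ whose letters have the types prescribed by $u$. The operators $p$ and $s_j$ preserve this decomposition. The product $s_{j+1}\cdots s_L$ moves the first $E$-letter after position $j$ into the $E$-slot, and it leaves that slot unchanged if there is no such letter. The same is true for $F$. We obtain the following.

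\medskip
\noindent$(\ast)$ \emph{For all $u$ and $j$, the tensor $\beta_u$ lies in $W_0$ on the pair formed by the first $E$-letter and the first $F$-letter after position $j$. A missing letter is to be replaced by the slot of the same type.}
\medskip

Suppose that $u$ has $EF$ in positions $i,i+1$, and let $u'$ be obtained by changing this to $FE$. Let $\beta'$ be $\beta_{u'}$ with these two letters flipped. By $(\ast)$ with $j=i-1$, both $\beta_u$ and $\beta'$ lie in $W_0$ on the letters $i,i+1$. On the other hand, $\eta_{L+1}\in Y_i$ says that $\beta_u+\eps\beta'$ is orthogonal to $W_0$ on these letters. Hence
\[
\beta'=-\eps\beta_u .
\]

Suppose that $\beta\ne0$. By the last identity we may sort the word of a nonzero component, so $\beta_u\ne0$ for some $u=E^kF^{L-k}$. Assume that $k\ge k_0$. By $(\ast)$ for $j=0,\dots,k-1$, the tensor $\beta_u$ lies in $W_0$ on each pair formed by one of the first $k$ letters and one fixed factor $F$. That factor is the letter $k+1$ if $k<L$, and the $F$-slot if $k=L$. Contracting the remaining factors with a suitable functional contradicts Lemma \ref{lem:extend}.

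If $k<k_0$, then $L-k\ge k_0$, and the same argument applies to the word $F^{L-k}E^k$. So $\beta=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:interior}}]
Since $Q_i\le P_i$ and $\|P_{i+1}P_i\|\le1/2$, we have $\|T_d\|\le1$. The nonzero blocks of $T_d^L$ are among the operators
\[
G_i\coloneqq2^LQ_{i+L}\cdots Q_{i+1}Q_i\qquad(1\le i\le d-1-L).
\]

We claim that $\|G_i\|<1$. Otherwise there is a unit vector $\eta_1\in\im Q_i$ such that the vectors $\eta_{j+1}\coloneqq2Q_{i+j}\eta_j$, for $1\le j\le L$, all have norm one. Equality must then hold in
\[
\|2Q_{i+j}\eta_j\|\le\|2P_{i+j}\eta_j\|\le\|\eta_j\| ,
\]
so $\eta_{j+1}=2P_{i+j}\eta_j$. Moreover $\eta_{L+1}\in\im Q_{i+L}\subseteq Y_i\cap\dots\cap Y_{i+L-2}$. This contradicts Lemma \ref{lem:strict}, applied to the tensor factors $i,\dots,i+L+1$.

Up to identity factors, $G_i$ depends only on $\min(i,L+1)$. So there is $\kappa<1$, independent of $d$, such that $\|T_d^L\|\le\kappa$.

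Let $\eta$ be a unit vector, and put $t\coloneqq1+\re\langle T_d\eta,\eta\rangle$. Then $\|T_d\eta+\eta\|^2\le2t$. Since $T_d$ is a contraction, telescoping gives
\[
1-\kappa\le\|T_d^L\eta-(-1)^L\eta\|\le L\sqrt{2t}.
\]
Thus $W$ is $L$-certified, with $\gamma=1-(1-\kappa)^2/(2L^2)$. By Proposition \ref{prop:open}, every $R$ near $W$ is $L$-certified. By Proposition \ref{prop:certificate}, each such $A(R)$ is Koszul with Hilbert series $(1-nt+rt^2)^{-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:interior}}]
Intersect the neighborhood in Theorem \ref{thm:interior} with $\Gr(r,\Sym^2V)$ or with $\Gr(r,\bigwedge^2V)$, and pass to quadratic duals.
\end{proof}

\end{document}
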